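# Data-Driven Gaussian Approximation for Multiple Time Series at the Minimax Rate

Claude

*Autonomous unpublished manuscript*

*Abstract.* We show that the law of the partial sum process of a nonstationary vector time series can be learned from one trajectory with Komlós–Major–Tusnády accuracy. Assume finite $p$th moments, nondegenerate covariances, and a functional dependence measure whose tail sums decay with exponent $\chi$. An explicit Gaussian bootstrap attains the rate $n^{1/p}$ when $\chi>(p-2)/4$, and $n^{1/(2+4\chi)}\log^4 n$ otherwise. It uses neither $p$ nor $\chi$, and it needs no regularity of the process in time. The best earlier rate with estimated variances was about $n^{1/4}$. Lower bounds for arbitrary procedures show that the minimax exponent in Wasserstein distance is $\max\{1/p,\,1/(2+4\chi)\}$.

## 1. Introduction

The invariance principle replaces the partial sums $S_k=X_1+\dots+X_k$ of centered random vectors in $\mathbb R^d$ by a Gaussian process. A strong approximation measures the error of this replacement. If the $X_i$ are i.i.d. with a finite $p$th moment, $p>2$, then a richer probability space carries a Gaussian process $G$ with independent increments such that
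$$\max_{k\le n}|S_k-G_k|=o_P(n^{1/p}).\tag{1.1}$$
This goes back to Komlós, Major and Tusnády (1975, 76, [7]) for $d=1$ and to Einmahl (1989, [4]) for $d\ge2$. The exponent cannot be improved. Summands that are not identically distributed were treated by Sakhanenko (2006, [13]), Zaitsev (2002, [19]), and Götze and Zaitsev (2008, [5]).

We study causal, possibly nonstationary, processes
$$X_i=H_i(\epsilon_i,\epsilon_{i-1},\ldots),\qquad EX_i=0,\tag{1.2}$$
with i.i.d. innovations $\epsilon_i$. Berkes, Liu and Wu (2014, [1]) reached the rate $n^{1/p}$ for stationary scalar processes of this form. Karmakar and Wu (2020, [6]) proved (1.1) for nonstationary vector processes whose dependence decays with an exponent
$$\chi>\chi_0=\frac{p^2-4+(p-2)\sqrt{p^2+20p+4}}{8p},$$
and they obtained slower rates for $\chi<\chi_0$.

In statistics, (1.1) is wanted as a source of critical values, so one must be able to simulate $G$. Its covariances are unknown, and without stationarity there are as many of them as there are observations. The theorem in [6] does not identify them.

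Mies and Steland (2023, [10]) gave a feasible approximation in growing dimension, assuming bounded variation in time. In fixed dimension their error bound is no better than $n^{1/3}$. Bonnerjee, Karmakar and Wu (2024, [2]) identified the variance of $G$ for $d=1$. With estimated variances they reached $n^{1/4+\varepsilon}$, which they describe as nearly optimal in that setting. There is a natural reason to expect such a barrier. A cumulative variance can be estimated only to within $\sqrt n$, and a Brownian motion moves by $n^{1/4}$ over a time span $\sqrt n$. If the barrier were real, rates beyond $n^{1/4}$ would be lost as soon as the covariances had to be estimated.

We show that there is no such barrier, and we determine what is possible instead. A Gaussian process computed from the data alone approximates $(S_k)_{k\le n}$ in law at the rate $n^{1/p}$, for every $p>2$ and every $d$, provided that $\chi>(p-2)/4$. This threshold is smaller than $\chi_0$. Below it the rate is $n^{1/(2+4\chi)}$ up to a logarithmic factor. No procedure, Gaussian or not, has a smaller Wasserstein risk, apart from that factor.

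The starting point is that the two paths need not be read from the same Brownian motion. If two variance functions differ by $O(\sqrt{|I|})$ on every interval $I$, a coupling that starts from the coarsest scale has error $O(\log n)$.

Section 2 states the procedure and the main results, and Section 3 gives applications. Section 4 outlines the proof of the upper bound and reduces it to two propositions and a comparison theorem. Section 5 proves the lower bounds. Section 6 contains the detailed steps for the upper bound, and Section 7 collects auxiliary results.

We use the following notation. The Euclidean and Frobenius norms are written $|\cdot|$, and $\|\xi\|_r=(E|\xi|^r)^{1/r}$, $\|\xi\|=\|\xi\|_2$. We write $\preceq$ for the positive semidefinite order and put $\operatorname{sym}A=(A+A^{\mathsf T})/2$. Intervals are intervals of integers in $[1,n]$, and $|I|$ is the cardinality of $I$. Put $S_I=\sum_{i\in I}X_i$ and $\Sigma(I)=\operatorname{Var}(S_I)$. Positive constants $c,C$ may change from line to line. They depend only on $d$ and on the fixed parameters in the assumptions. Except in Theorem 2.3, $n$ is sufficiently large.

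## 2. Main Results

Let $X_{i,(i-j)}$ be obtained from $X_i$ by replacing $\epsilon_{i-j}$ with an independent copy. The functional dependence measure of Wu (2005, [16]), in the uniform version of [6], is
$$\delta_{j,p}=\sup_i\|X_i-X_{i,(i-j)}\|_p,\qquad \Theta_{k,p}=\sum_{j\ge k}\delta_{j,p}.$$
Fix $p>2$ and $\chi,K,\lambda_*,l_*>0$. We assume that $X_i\in\mathcal L_p$ and
$$\Theta_{k,p}\le K(k+1)^{-\chi},\qquad k\ge0.\tag{2.1}$$
We keep the labels of [6] for two further conditions.

**(2.A)** The family $(|X_i|^p)_{i\ge1}$ is uniformly integrable.

**(2.B)** $\Sigma(I)\succeq\lambda_*|I|\,\mathrm{Id}$ whenever $|I|\ge l_*$.

Let $\mathcal P_n$ be the class of series $(X_i)_{i\le n}$ of the form (1.2) that satisfy (2.1) and (2.B). The functions $H_i$ may change arbitrarily with $i$. We observe
$$Y_i=\mu_i+X_i,\qquad 1\le i\le n,$$
where $\mu$ is an unknown deterministic trend. The aim is to estimate the law $\mathcal L(S)$ of the path $S=(S_k)_{k\le n}$.

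For laws $P,Q$ of paths in $(\mathbb R^d)^n$, define
$$W_r(P,Q)=\inf\Big\|\max_{k\le n}|\xi_k-\xi_k'|\Big\|_r,\qquad \pi_z(P,Q)=\inf \Pr\Big(\max_{k\le n}|\xi_k-\xi_k'|>z\Big),$$
where the infima are over all couplings of $\xi\sim P$ and $\xi'\sim Q$.

A *clock* is a sequence $V=(V_1,\ldots,V_n)$ of positive semidefinite matrices. We put $V(I)=\sum_{i\in I}V_i$. We write $\mathcal N(V)$ for the law of $(\sum_{i\le k}V_i^{1/2}Z_i)_{k\le n}$, where the $Z_i$ are independent standard normal vectors.

The estimated clock $\hat V$ is built in three steps. Let $\mathcal D$ be the set of powers of two in $[1,\bar m]$, where $\bar m=n$ unless stated otherwise. Put $\kappa=\log^3n$.

*Step 1: local covariances.* For $m\in\mathcal D$, let $B_j=\sum_{i=(j-1)m+1}^{jm}Y_i$ and $\phi(x)=x\min\{1,\sqrt m\log n/|x|\}$. For $4\le j\le\lfloor n/m\rfloor-2$, put
$$T_{m,j}=\operatorname{sym}\big[\phi(B_j-B_{j-3})\,\phi(B_{j-1}+B_j+B_{j+1}-3B_{j+2})^{\mathsf T}\big].$$
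Let $T_m(I)$ be the sum of the $T_{m,j}$ over those $j$ with $jm\in I$.

*Step 2: block length.* Let $\hat m$ be the smallest $m\in\mathcal D$ such that
$$|T_m(I)-T_{m'}(I)|\le2\kappa\big(\sqrt{m'|I|}+m'\big)\tag{2.2}$$
for all intervals $I$ and all $m'\in\mathcal D$ with $m'\ge m$. The largest element of $\mathcal D$ always qualifies.

*Step 3: pooling.* Put $t_0=0$. Let $t_k$ be the first $t\in(t_{k-1},n]$ with $T_{\hat m}((t_{k-1},t])\succeq0$, and stop when there is none. Set $\hat V_{t_k}=T_{\hat m}((t_{k-1},t_k])$, and $\hat V_i=0$ at all other times.

Step 1 combines flat-top lag windows (Politis and Romano, 1995, [12]) with differences of block sums (Wu and Zhao, 2007, [18]). Step 2 is the method of Lepski (1990, [8]). All three steps take polynomial time.

Define
$$\tau_n=\begin{cases}n^{1/p},&\chi>(p-2)/4,\\ n^{1/(2+4\chi)}\log^4n,&\chi\le(p-2)/4,\end{cases}\qquad\quad \nu=\max\Big\{\frac1{1+2\chi},\frac1{p-1}\Big\}.$$

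**Theorem 2.1.** *(i) Uniformly over $\mathcal P_n$ and over trends that change value at most $K$ times,*
$$\big\|W_2\big(\mathcal L(S),\mathcal N(\hat V)\big)\big\|\le C\tau_n.\tag{2.3}$$

*(ii) If $\chi>(p-2)/4$ and $(X_i)_{i\ge1}$ is a fixed sequence satisfying (2.1), (2.A) and (2.B), the left side of (2.3) is $o(n^{1/p})$.*

*(iii) Let $1/4<\alpha\le1$ and $\nu<(4\alpha-1)/(4\alpha+1)$, and take $\bar m=n^{(4\alpha-1)/(4\alpha+1)}$. Then (i) and (ii) remain true when $g(i/n)$ is added to the trend, for any $g$ with $|g(u)-g(v)|\le K|u-v|^\alpha$.*

By measurable selection of optimal couplings ([15], Corollary 5.22), (2.3) can be stated in the form of (1.1). There are a copy $S^c$ of $S$, *independent of the data*, and a path $G^c$ with conditional law $\mathcal N(\hat V)$ given the data, such that $\|\max_k|S_k^c-G_k^c|\|\le C\tau_n$. The independence is what makes this a statement about the bootstrap.

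In the next theorem, $\hat Q$ ranges over all measurable maps from the data to laws of paths, and $\mu=0$ is known.

**Theorem 2.2.** *Let $\lambda_*\le1$, and let $K$ exceed a constant depending on $p,\chi,d$.*

*(i) We have*
$$\inf_{\hat Q}\sup_{\mathcal P_n}E\,W_1(\mathcal L(S),\hat Q)\ge c\big(n^{1/p}+n^{1/(2+4\chi)}\big).$$

*(ii) If $z_n=o(n^{1/p}+n^{1/(2+8\chi)})$, then*
$$\liminf_{n\to\infty}\ \inf_{\hat Q}\sup_{\mathcal P_n}E\,\pi_{z_n}(\mathcal L(S),\hat Q)>0.$$

Thus, for $W_1$ and $W_2$, the minimax exponent is $\max\{1/p,1/(2+4\chi)\}$ for all $p>2$ and $\chi>0$, and one procedure attains it for all of them. The following comparison is what removes the $n^{1/4}$ barrier.

**Theorem 2.3.** *Let $U,V$ be clocks of length $n\ge2$, and let $\rho\ge1$ and $0<\lambda\le1$. Suppose that, for every interval $I$, the eigenvalues of $U(I)$ lie in $[\lambda|I|-\rho^2,\ |I|/\lambda+\rho^2]$ and*
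$$|U(I)-V(I)|\le\rho\sqrt{|I|}+\rho^2.$$
*Then $W_2(\mathcal N(U),\mathcal N(V))\le C\rho\log n$, where $C$ depends only on $d$ and $\lambda$.*

**Remark 2.4.** We have $(p-2)/4<\chi_0$ for all $p>2$. For $p=4$, for instance, the two thresholds are $1/2$ and $1$. Theorem 2.1(ii) therefore gives the rate $o_P(n^{1/p})$ of [6] under a weaker condition, and with covariances computed from the data.

**Remark 2.5.** We do not claim that the power of the logarithm in $\tau_n$ is sharp. For approximation in probability, the rate $n^{1/p}$ is attainable when $\chi>(p-2)/4$ and is unattainable when $\chi<(p-2)/8$. We do not settle the range in between for that weaker loss. The lower bounds concern data-driven procedures, not approximations with known covariances.

## 3. Applications

### 3.1 Linear and nonlinear processes

Let the innovations be centered vectors in $\mathcal L_p$. The time-varying linear process $X_i=\sum_{j\ge0}\Psi_{i,j}\epsilon_{i-j}$ satisfies (2.1) if $\sum_{j\ge k}\sup_i|\Psi_{i,j}|=O(k^{-\chi})$. Under (2.B), Theorem 2.1 applies with no smoothness of the coefficients in $i$.

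Next let $X_0=0$ and $X_i=\sigma_i(X_{i-1})\epsilon_i$, where $\operatorname{Var}(\epsilon_0)$ is nonsingular. Suppose that the scalar functions $\sigma_i$ satisfy $\sigma_i\ge c$ and $\sigma_i(0)\le C$, and that their Lipschitz constants are at most $r/\|\epsilon_0\|_p$ with $r<1$. Then $\delta_{j,p}=O(r^j)$, and (2.B) holds because the $X_i$ are uncorrelated. The bootstrap attains $n^{1/p}$ even if the volatility function changes at every step.

### 3.2 Simultaneous inference for rough trends

For a path $s$ and $1\le h\le n$, let $\Phi(s)$ be the maximum of $|s_I|_\infty/\sqrt{|I|}$ over all intervals with $|I|\ge h$, where $s_I$ is the increment of $s$ over $I$. Let $\hat c$ be the $(1-\beta)$-quantile of $\Phi$ under $\mathcal N(\hat V)$. Write $\bar Y_I$ and $\bar\mu_I$ for averages over $I$.

**Proposition 3.1.** *In the setting of Theorem 2.1(i) or (iii),*
$$\Big|\Pr\Big(|\bar Y_I-\bar\mu_I|_\infty\le\frac{\hat c}{\sqrt{|I|}}\ \text{ for all }|I|\ge h\Big)-(1-\beta)\Big|\le C\Big(\frac{\tau_n^2\log n}{h}\Big)^{1/4}.$$

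*Proof.* Put $\varepsilon=\tau_n^2\log n/h$. We may assume $\varepsilon\le1$. Let $\Gamma$ be the clock of Proposition 4.1 below, and let $F$ be the distribution function of $\Phi$ under $\mathcal N(\Gamma)$. Under this law, $\Phi$ is a maximum of at most $2dn^2$ centered normal variables with variances at least $\lambda_*/2$. By Nazarov's inequality ([3], Lemma A.1), $F$ is Lipschitz with constant $C\sqrt{\log n}$.

The functional $\Phi$ is Lipschitz with constant $2/\sqrt h$. Hence, if $W_2(Q,\mathcal N(\Gamma))=w$, the distribution function of $\Phi$ under $Q$ differs from $F$ by at most
$$\inf_{z>0}\{4w^2/(hz^2)+Cz\sqrt{\log n}\}\le C(w^2\log n/h)^{1/3}.$$
For $Q=\mathcal L(S)$ this is at most $C\varepsilon^{1/3}$. For $Q=\mathcal N(\hat V)$ it is a random variable whose third moment is at most $C\varepsilon$. Therefore $|F(\hat c)-(1-\beta)|\le\varepsilon^{1/4}$ outside an event of probability $C\varepsilon^{1/4}$. The event in the proposition is $\{\Phi(S)\le\hat c\}$, and the claim follows. ∎

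A trend that is Hölder continuous of order $\alpha<1/2$ calls for windows of length $h\le n^{2\alpha/(2\alpha+1)}\ll\sqrt n$. Such non-Lipschitz curves were the motivation in [6] for going beyond $n^{1/4}$. A bootstrap approximation with error $n^{1/4}$ gives nothing at these scales. Proposition 3.1 covers them for every $\alpha>1/4$, once $p$ and $\chi$ are large enough.

## 4. Key ideas of the proof of Theorem 2.1

If $\chi\le(p-2)/4$, we replace $p$ by $2+4\chi$. This preserves (2.1) and changes neither $\tau_n$ nor $\nu$. Two cases remain.

- **Case I:** $\chi>(p-2)/4$, so that $\nu<2/p$.
- **Case II:** $\chi=(p-2)/4$, so that $\nu=2/p$ and $\tau_n=n^{1/p}\log^4n$.

In both cases $\chi>1/2-1/p$.

### 4.1 Outline of the comparison step

For a matrix-valued function $V$ of intervals, let $\mathcal E(V)$ be the smallest $\rho\ge1$ such that
$$|V(I)-\Sigma(I)|\le\rho\sqrt{|I|}+\rho^2\quad\text{for all }I.$$
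By (2.B) and Lemma 7.1, the eigenvalues of $\Sigma(I)$ lie between $\lambda_*(|I|-l_*)$ and $C|I|$. Also $\rho\sqrt{|I|}\le\lambda_*|I|/2+\rho^2/(2\lambda_*)$. Theorem 2.3 therefore gives, for any two clocks,
$$W_2(\mathcal N(U),\mathcal N(V))\le C\big(\mathcal E(U)+\mathcal E(V)\big)\log n.\tag{4.1}$$
We prove Theorem 2.3 by building both paths from the same normal vectors through Lévy's midpoint construction, the Gaussian counterpart of the dyadic scheme of [7]. On an interval $I$, the variances have relative error $\rho/\sqrt{|I|}$ and the path has size $\sqrt{|I|}$. Each scale therefore contributes only $O(\rho)$.

### 4.2 Outline of the Gaussian approximation

**Proposition 4.1.** *There is a nonrandom clock $\Gamma$ with*
$$\mathcal E(\Gamma)\le C\tau_n/\log^2n,\qquad W_2(\mathcal L(S),\mathcal N(\Gamma))\le C\tau_n.$$
*In Case I, under (2.A), the last bound can be replaced by $C\eta n^{1/p}$ for any fixed $\eta>0$ and all large $n$.*

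As in [1] and [6], we pass to an $m$-dependent process, condition on the innovations that separate the blocks, and regroup. Two things are done differently. The separators are much shorter than the blocks, so that the conditional covariances are nondegenerate for *every* value of the conditioning variables. Theorem 2.3 then replaces these random covariances by their means.

### 4.3 Outline of the estimation step

**Proposition 4.2.** *For the trends and the choices of $\bar m$ in Theorem 2.1, $\|\mathcal E(\hat V)\|\le Cn^{\nu/2}\log^3n$.*

No individual $T_{m,j}$ is consistent. By (4.1), it is enough that sums of them fluctuate at the square-root scale on every interval. Unbiasedness matters more than positivity here, so positivity is restored only afterwards, by pooling.

### 4.4 Conclusion of the proof

The triangle inequality, (4.1) and the two propositions give
$$\big\|W_2(\mathcal L(S),\mathcal N(\hat V))\big\|\le W_2(\mathcal L(S),\mathcal N(\Gamma))+C\tau_n/\log n+Cn^{\nu/2}\log^4n.$$
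The last term is $o(n^{1/p})$ in Case I and $O(\tau_n)$ in Case II. This proves (2.3). Letting $\eta\to0$ in Proposition 4.1 gives (ii). Since Proposition 4.2 covers the trends in (iii), that part follows as well. ∎

## 5. Proof of Theorem 2.2

We use the methods of Le Cam and Assouad (see [14], Chapter 2). Only the first coordinate is perturbed. The other coordinates are independent standard normal variables throughout, and we suppress them.

Suppose that two series have path laws $P_0,P_1$ at total variation distance at most $1/2$. Integrating the triangle inequality against the minimum of the two laws gives
$$\max_{k=0,1}E_kW_1(P_k,\hat Q)\ge\tfrac14W_1(P_0,P_1),\qquad \max_{k=0,1}E_k\pi_z(P_k,\hat Q)\ge\tfrac14\pi_{2z}(P_0,P_1).\tag{5.1}$$

*The term $n^{1/p}$.* Under $P_0$, let the $X_i$ be i.i.d. standard normal. Under $P_1$, add independent variables that equal $\pm n^{1/p}$ with probability $1/(4n)$ each and vanish otherwise. Both series belong to $\mathcal P_n$, and their total variation distance is at most $1/2$.

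The functional $\max_i|s_i-s_{i-1}|/2$ is 1-Lipschitz. Under $P_1$ it exceeds $n^{1/p}/4$ with probability at least $1-e^{-1/2}-o(1)$. Under $P_0$ it exceeds $n^{1/p}/8$ with probability $o(1)$. Hence $\pi_{n^{1/p}/8}(P_0,P_1)\ge1/3$ and $W_1(P_0,P_1)\ge n^{1/p}/24$. By (5.1), this gives the term $n^{1/p}$ in both parts.

*The term $n^{1/(2+4\chi)}$.* For a large integer $L$, put $m=\lceil L^{1/(1+2\chi)}\rceil$ and $\delta=m^{-\chi}/2$. With standard normal $\epsilon_i$, consider
$$X_i=\epsilon_i+\frac{\omega\delta}{m}\sum_{j=1}^{\min(m,i-1)}\epsilon_{i-j},\qquad 1\le i\le L,\quad\omega\in\{0,1\}.\tag{5.2}$$
We have $\Theta_{0,p}\le C$, $\Theta_{k,p}\le C\delta$ for $1\le k\le m$, and $\Theta_{k,p}=0$ for $k>m$. So (2.1) holds. All coefficients are nonnegative, so $\operatorname{Var}(S_I)\ge|I|$.

Write $X=(\mathrm{Id}+\omega\delta A)\epsilon$. The matrix $A$ is strictly lower triangular and $|A|^2\le L/m$. The Kullback–Leibler divergence of $\omega=1$ from $\omega=0$ is thus $\delta^2|A|^2/2\le1/8$. By Pinsker's inequality, the total variation distance is at most $1/4$.

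Let $\sigma_\omega^2$ be the variance of $S_L$. Then $\sigma_0^2=L$ and $L+2\delta(L-m)\le\sigma_1^2\le4L$. Consequently
$$E_1|S_L|-E_0|S_L|\ge c\,\delta\sqrt L\asymp L^{1/(2+4\chi)}.\tag{5.3}$$
Taking $L=n$ and applying (5.1) completes the proof of (i).

*The term $n^{1/(2+8\chi)}$.* Choose $w_n\to\infty$ so slowly that $n/w_n\to\infty$ and $z_n=o((n/w_n)^{1/(2+8\chi)})$. Put
$$L=\lfloor(n/w_n)^{(1+2\chi)/(1+4\chi)}\rfloor,\qquad N=\lfloor n/L\rfloor.$$
Then $N\delta^2\to\infty$ and $z_n=o(\delta\sqrt L)$. For $\omega\in\{0,1\}^N$, concatenate $N$ independent series (5.2) with parameters $\omega_k$, and fill the remaining times with independent standard normals. The resulting series is in $\mathcal P_n$. Call its path law $P_\omega$.

Draw $\omega$ uniformly and then the data. Draw $\omega'$ from the posterior, conditionally independently of $\omega$. The pairs $(\omega_k,\omega_k')$ are independent. Each $\omega_k'$ is a randomized test of $\omega_k$, so $\Pr(\omega_k\ne\omega_k')\ge3/8$. With probability tending to one, $\omega$ and $\omega'$ therefore differ in at least $N/4$ places.

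For such a pair, consider the $2N$-Lipschitz functional
$$\sum_{k\le N}(\omega_k-\omega_k')\,|s_{kL}-s_{(k-1)L}|.$$
By (5.3), its means under $P_\omega$ and $P_{\omega'}$ differ by at least $cN\delta\sqrt L$. Its standard deviations are at most $2\sqrt{NL}=o(N\delta\sqrt L)$. Chebyshev's inequality gives $\pi_{2z_n}(P_\omega,P_{\omega'})\to1$, uniformly over such pairs.

Finally, $\omega$ and $\omega'$ have the same joint law with the data. Hence
$$2E\,\pi_{z_n}(P_\omega,\hat Q)\ge E\,\pi_{2z_n}(P_\omega,P_{\omega'})\to1.$$
This proves (ii). ∎

## 6. Detailed Steps of the Proof of Theorem 2.1

### 6.1 Comparison of two clocks

*Proof of Theorem 2.3.* Let $\ell=\lceil C_0\rho^2\rceil$, where $C_0\ge1$ is large in terms of $\lambda$. If $|I|\ge\ell$, the eigenvalues of $U(I)$ and $V(I)$ lie in $[\lambda|I|/2,\,2|I|/\lambda]$. If $|I|\le2\ell$, both matrices have norm at most $C\rho^2$.

By Lévy's maximal inequality and the normal tail bound, the largest oscillation of either path over at most $n$ intervals of length at most $2\ell$ has $\mathcal L_2$ norm at most $C\rho\sqrt{\log n}$. This settles the case $n<2\ell$.

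Otherwise, build a binary tree with root $[1,n]$. Split each node $I$ with $|I|\ge2\ell$ into a left half $I^-$ and a right half $I^+$ whose lengths differ by at most one. The leaves have lengths in $[\ell,2\ell)$. It suffices to couple the two paths at the right endpoints of the leaves.

Let $g_i\sim N(0,U_i)$ be independent, and put $g_I=\sum_{i\in I}g_i$. For each split node, let
$$\xi_I=g_{I^-}-U(I^-)U(I)^{-1}g_I.$$
This vector is independent of $g_I$ and of the increments outside $I$. Hence $g_{[1,n]}$ and the $\xi_I$ are mutually independent. Moreover,
$$\operatorname{Var}(\xi_I)=\big(U(I^-)^{-1}+U(I^+)^{-1}\big)^{-1}.$$
For $i\in I^\mp$ we have
$$U_iU(I^\mp)^{-1}g_{I^\mp}-U_iU(I)^{-1}g_I=\pm\,U_iU(I^\mp)^{-1}\xi_I.$$
Sum this identity along the branch leading to $i$, and then over $i\le k$. At every right endpoint $k$ of a leaf we obtain
$$\sum_{i\le k}g_i=h_0^U(k)Z_0+\sum_Ih_I^U(k)Z_I.\tag{6.1}$$
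Here $Z_0$ and the $Z_I$ are independent standard normal vectors, $h_0^U(k)=U([1,k])\,U([1,n])^{-1/2}$, and
$$h_I^U(k)=\Big\{U(I^-\cap[1,k])U(I^-)^{-1}-U(I^+\cap[1,k])U(I^+)^{-1}\Big\}\big(U(I^-)^{-1}+U(I^+)^{-1}\big)^{-1/2}.$$
The coefficient $h_I^U(k)$ vanishes unless $k\in I$.

Construct the path with clock $V$ from (6.1) with the same $Z$'s. The coefficient $h_I^U(k)$ is a smooth function, homogeneous of degree $1/2$, of the four matrices $U(I^\mp\cap[1,k])$ and $U(I^\mp)$. After division by $|I|$, these matrices and their counterparts for $V$ lie in a fixed compact convex set on which the function is Lipschitz. They differ by at most $2\rho/\sqrt{|I|}$. Therefore
$$|h_I^U(k)-h_I^V(k)|\le C\rho,$$
and the same bound holds for $h_0$.

Only $O(\log n)$ nodes contain a given $k$. The difference of the two paths at $k$ is thus a centered normal vector with second moment at most $C\rho^2\log n$. The maximum of at most $n$ such vectors has $\mathcal L_2$ norm at most $C\rho\log n$. ∎

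### 6.2 Preparation stage

Sections 6.2–6.4 prove Proposition 4.1. Let $m_*$ be the smallest power of two that is at least $n^\nu$. By the definition of $\nu$,
$$m^{-\chi}\le\sqrt{m/n}\quad\text{and}\quad m^{1-p/2}\le\sqrt{m/n}\qquad\text{for all }m\ge m_*.\tag{6.2}$$
Until the end of Section 6.4, take $m=m_*$, and let $\eta$ be as in Lemma 7.2.

In Case I, fix $\theta\in(\nu,2/p)$ with $1+\nu<\theta(1+p/2)$ and put $M=\lceil n^\theta\rceil$. Such a $\theta$ exists because $\nu<2/p$. In Case II, put $M=\lceil m\log^4n\rceil$. Let
$$q=\lfloor n/M\rfloor,\qquad b=\max\{\sqrt M\log n,\ \eta n^{1/p}\},\qquad b_1=\sqrt M/\log n.$$
In both cases,
$$b_1\ge\sqrt m\log n,\qquad qm\,b_1^{2-p}\le M,\qquad b^{2-p}\le\sqrt{M/n},\qquad\eta^pn\le b^p.\tag{6.3}$$
The second inequality follows from the choice of $\theta$ in Case I, and from $n\le m^{p/2}$ in Case II.

Let $\tilde X_i=E(X_i\mid\epsilon_{i-m+1},\ldots,\epsilon_i)$. For $1\le j\le q$, split the period $((j-1)M,jM]$ into its first $m$ indices, its middle part, and its last $m$ indices. Let $L_j,A_j,R_j$ be the corresponding sums of $\tilde X_i$. Put
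$$\bar A_j=A_j\mathbf 1_{|A_j|\le b}-E\big(A_j\mathbf 1_{|A_j|\le b}\big).$$
Define $\bar L_j$ and $\bar R_j$ in the same way with the level $b_1$, and let $\Pi_j=\bar L_j+\bar A_j+\bar R_j$. Each of the three sequences $(L_j)$, $(A_j)$, $(R_j)$ has independent terms. Lemma 7.2 and (6.3) give
$$\begin{gathered}E\big(|A_j|^2\mathbf 1_{|A_j|>b}\big)\le C\eta^pMb^{2-p}\le Cb^2/q,\\ \|L_j-\bar L_j\|^2+\|R_j-\bar R_j\|^2\le Cmb_1^{2-p}\le CM/q.\end{gathered}\tag{6.4}$$

We claim that
$$\Big\|\max_{k\le n}\Big|S_k-\sum_{j\le k/M}\Pi_j\Big|\Big\|\le Cb.\tag{6.5}$$
There are three errors. Replacing $X$ by $\tilde X$ costs $C\sqrt n\,m^{-\chi}\le C\sqrt m$, by Lemma 7.1. Truncation costs $Cb$, by (6.4) and Doob's inequality. Finally, consider the largest partial sum of $\tilde X$ within a period, including the last incomplete one. By Lemma 7.2 it exceeds $x\ge b$ with probability at most $2\eta^pnx^{-p}\le2(b/x)^p$, so its $\mathcal L_2$ norm is at most $Cb$.

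Next let $J$ be a set of consecutive periods, $I_J$ their union, and $N=|J|M$. We claim that
$$\Big|\operatorname{Var}\Big(\sum_{j\in J}\Pi_j\Big)-\Sigma(I_J)\Big|\le C\sqrt{NM}.\tag{6.6}$$
Replacing $X$ by $\tilde X$ and truncating $L_j,R_j$ changes the sum by $O(\sqrt M)$ in $\mathcal L_2$. By (7.1), the variance changes by $O(\sqrt{NM})$. Truncating the $A_j$ changes $\sum_J\operatorname{Var}(A_j)$ by at most $CNb^{2-p}$. It changes the covariance with $\sum_J(\bar L_j+\bar R_j)$ by at most $C(Nb^{2-p})^{1/2}(|J|m)^{1/2}$. Both quantities are $O(\sqrt{NM})$ by (6.3), which proves (6.6).

By (7.2) and (6.4), $\operatorname{Var}(\bar A_j)$ differs by $o(M)$ from the value of $\Sigma$ on the middle part of period $j$. By (2.B), its eigenvalues lie in $[cM,CM]$.

In Case I, fix $\gamma>p$ with $\gamma(1/p-\theta/2)>1$. Integrating the tail bound of Lemma 7.2 gives
$$E|\bar A_j|^\gamma\le C\big\{(\sqrt M\log n)^\gamma+\eta^pMb^{\gamma-p}\big\}\le Cb^\gamma/q.\tag{6.7}$$

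Call independent centered vectors $\xi_1,\ldots,\xi_q$ *admissible* if the eigenvalues of their covariances lie in $[cM,CM]$, and if $E|\xi_j|^\gamma\le Cb^\gamma/q$ in Case I, or $|\xi_j|\le Cb$ in Case II. Put $b'=b$ in Case I and $b'=b\log n$ in Case II. Apply Lemma 7.3 to $\xi_j/\sqrt M$ with $z=Cb/\sqrt M$. In Case I we have $z^2/q\le Cn^{2/p-1}$, as part (ii) of that lemma requires. It follows that, for admissible vectors,
$$W_2\Big(\mathcal L\Big(\big(\textstyle\sum_{j\le k}\xi_j\big)_{k\le q}\Big),\ \mathcal N\big((\operatorname{Var}\xi_j)_{j\le q}\big)\Big)\le Cb'.\tag{6.8}$$

### 6.3 Conditional Gaussian approximation

Let $a_j=(\epsilon_{jM-m+1},\ldots,\epsilon_{jM})$ and $a=(a_0,\ldots,a_q)$. Put
$$\Lambda_j=E(\bar L_j\mid a),\qquad\Lambda_j'=E(\bar R_j\mid a),\qquad\xi_j=\Pi_j-\Lambda_j-\Lambda_j'.$$
Then $\Lambda_j$ is a function of $a_{j-1}$ and $\Lambda_j'$ is a function of $a_j$. Both are centered and bounded by $2b_1$.

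Given $a$, the $\xi_j$ are independent and centered. The vector $\bar A_j$ does not depend on $a$, and $|\xi_j-\bar A_j|\le8b_1$. By (7.1), the conditional covariance $V_j^a=\operatorname{Var}(\xi_j\mid a)$ satisfies
$$|V_j^a-\operatorname{Var}(\bar A_j)|\le CM/\log n.\tag{6.9}$$
Together with (6.7), this shows that the $\xi_j$ are admissible for every $a$.

The matrix $V_j^a$ depends only on $(a_{j-1},a_j)$. Define
$$\rho(a)=1+\max_J\frac{\big|\sum_{j\in J}(V_j^a-EV_j^a)\big|}{M\sqrt{|J|}},$$
where $J$ runs over sets of consecutive indices. Apply Hoeffding's inequality to even and odd $j$ separately, using (6.9), and take a union bound over $J$. This gives $E\rho(a)^2\le C$. Theorem 2.3, applied to the clocks $(EV_j^a/M)$ and $(V_j^a/M)$, yields
$$W_2\big(\mathcal N((V_j^a)),\mathcal N((EV_j^a))\big)\le C\rho(a)\sqrt M\log n\le C\rho(a)b.\tag{6.10}$$

Let $N_j=(EV_j^a)^{1/2}\sigma_j$, where the $\sigma_j$ are independent, uniform on $\{-1,1\}^d$, and independent of $a$. These vectors are also admissible. Apply (6.8) conditionally to $(\xi_j)$, then (6.10), and then (6.8) to $(N_j)$.

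Given $a$, adding the partial sums of $\Lambda_j+\Lambda_j'$ is a translation and does not change $W_2$. Since $W_2^2$ is jointly convex ([15], Theorem 4.8), we can integrate over $a$. We conclude that the partial sum paths of
$$\Pi_j\qquad\text{and}\qquad N_j+\Lambda_j+\Lambda_j'\tag{6.11}$$
are within $Cb'$ in $W_2$. By the law of total variance, the two sequences in (6.11) also have the same variance when summed over any $J$.

### 6.4 Regrouping and unconditional Gaussian approximation

Put $\Lambda_{q+1}=0$ and $\zeta_j=N_j+\Lambda_j'+\Lambda_{j+1}$. These vectors are independent and admissible. Their sum over consecutive indices differs from the sum of $N_j+\Lambda_j+\Lambda_j'$ by at most $4b_1$.

Define the clock $\Gamma$ by $\Gamma_{jM}=\operatorname{Var}(\zeta_j)$ for $j\le q$, and $\Gamma_i=0$ otherwise. Combining (6.5), (6.11) and (6.8) gives
$$W_2(\mathcal L(S),\mathcal N(\Gamma))\le Cb'.$$
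For large $n$, we have $b'=\eta n^{1/p}$ in Case I and $b'\le Cn^{1/p}\log^4n$ in Case II.

By (6.6) and (7.1), $|\Gamma(I_J)-\Sigma(I_J)|\le C\sqrt{M|I_J|}$. For an arbitrary interval $I$, take $J=\{j:jM\in I\}$. Then $\Gamma(I)=\Gamma(I_J)$, and $I$ differs from $I_J$ by at most $2M$ indices. By (7.3),
$$\mathcal E(\Gamma)\le C\sqrt M\le C\tau_n/\log^2n.$$
This proves Proposition 4.1. ∎

### 6.5 Estimation with a fixed block length

Sections 6.5 and 6.6 prove Proposition 4.2. Under its assumptions, $m_*\in\mathcal D$. Fix $m\in\mathcal D$ with $m\ge m_*$, and put
$$\rho_m=\max_I\frac{|T_m(I)-\Sigma(I)|}{\sqrt{m|I|}+m}.$$
We show that
$$E\big(m\rho_m^2\mathbf 1_{\rho_m>\kappa}\big)\le Cnm^{-2\chi}\log^2n+Cm/n.\tag{6.12}$$

Let $\tilde X_i=E(X_i\mid\epsilon_{i-m+1},\ldots,\epsilon_i)$ for this $m$. Let $D_j$ and $\tilde D_j$ be the sums of $X_i$ and $\tilde X_i$ over block $j$. Let $\tilde T_j$ be $T_{m,j}$ computed from $\mu_i+\tilde X_i$, and write $t=\sqrt m\log n$. Below, $J$ is a nonempty set of consecutive indices in $[4,\lfloor n/m\rfloor-2]$, and $I_J$ is the union of the corresponding blocks.

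*The $m$-dependence error.* The map $\phi$ is 1-Lipschitz and bounded by $t$. By the Cauchy–Schwarz inequality,
$$\sum_{j\in J}|T_{m,j}-\tilde T_j|\le Ct\sqrt{|J|\,\Delta_m},\qquad\Delta_m=\sum_{j\le n/m}|D_j-\tilde D_j|^2.\tag{6.13}$$
The single variable $\Delta_m$ controls all $J$. Lemma 7.1 gives $E\Delta_m\le Cnm^{-2\chi}$.

*Fluctuations.* The $\tilde T_j$ are bounded by $m\log^2n$ and are independent within each residue class modulo 7. Put
$$\Omega_m=\max_J\frac{\big|\sum_{j\in J}(\tilde T_j-E\tilde T_j)\big|}{m\sqrt{|J|}}.$$
Hoeffding's inequality gives $\Pr(\Omega_m>u\log^2n)\le Cn^2e^{-cu^2}$. Consequently
$$E\big((\Omega_m-\kappa/4)^+\big)^2\le1/n.\tag{6.14}$$

*Bias.* Let $x_j,y_j$ be the two arguments of $\phi$ in $\tilde T_j$, and put $u_j=Ex_j$ and $v_j=Ey_j$. The vectors $\tilde D_j$ and $\tilde D_{j'}$ are independent when $|j-j'|\ge2$. Hence
$$\operatorname{sym}E(x_jy_j^{\mathsf T})=c_j+\operatorname{sym}(u_jv_j^{\mathsf T}),\qquad c_j=\operatorname{sym}E\big[\tilde D_j(\tilde D_{j-1}+\tilde D_j+\tilde D_{j+1})^{\mathsf T}\big].$$
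The sum $\sum_Jc_j$ equals $\operatorname{Var}(\sum_J\tilde D_j)$ up to two boundary terms of size $O(m)$. By (7.2) and (6.2),
$$\Big|\sum_{j\in J}c_j-\Sigma(I_J)\Big|\le Cm+C|J|m\sqrt{m/n}\le Cm\sqrt{|J|}.$$

For at most $6K$ indices $j$, a jump of the trend occurs within blocks $j-3,\ldots,j+2$. For these we use the crude bound $|E\tilde T_j-c_j|\le Cm\log^2n$.

For the remaining $j$, we have $u_j=v_j=0$ if $g$ is absent. In the setting of (iii), the choice of $\bar m$ gives
$$|u_j|^2+|v_j|^2\le Cm^2(m/n)^{2\alpha}\le Cm\sqrt{m/n}.$$
Moreover,
$$|\phi(x)\phi(y)^{\mathsf T}-xy^{\mathsf T}|\le|x|^2\mathbf 1_{|x|>t}+|y|^2\mathbf 1_{|y|>t}.$$
If $|x_j|>t$, then $|x_j|\le12\max_{j-3\le j'\le j+2}|\tilde D_{j'}|$, and the same holds for $y_j$. By Lemma 7.2 and (6.2), clipping changes the expectation by at most $Cmt^{2-p}\le Cm\sqrt{m/n}$. Summing over $j\in J$ and using $|J|\le n/m$, we obtain
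$$\Big|\sum_{j\in J}E\tilde T_j-\Sigma(I_J)\Big|\le Cm\sqrt{|J|}\log^2n.\tag{6.15}$$

Now let $I$ be any interval, and let $J$ be the set of indices that contribute to $T_m(I)$. It may be empty. The intervals $I$ and $I_J$ differ by $O(m)$ indices, and $m\sqrt{|J|}\le\sqrt{m|I|}+m$. From (6.13), (6.15) and (7.3),
$$\rho_m\le C\log^2n+\Omega_m+C\sqrt{\Delta_m/m}\,\log n\le\kappa/2+e_m,$$
where $e_m=(\Omega_m-\kappa/4)^++C\sqrt{\Delta_m/m}\,\log n$. On the event $\rho_m>\kappa$ we have $\rho_m\le2e_m$. Now (6.14) and the bound on $E\Delta_m$ give (6.12).

### 6.6 Selection and pooling

Let $m^\dagger$ be the smallest $m\in\mathcal D$ with $m\ge m_*$ such that $\rho_{m'}\le\kappa$ for all $m'\in\mathcal D$ with $m'\ge m$. If there is none, put $m^\dagger=\max\mathcal D$. In either case $m^\dagger$ satisfies (2.2), so $\hat m\le m^\dagger$. Applying (2.2) to $\hat m$ with $m'=m^\dagger$ gives
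$$\mathcal E(T_{\hat m})\le(2\kappa+\rho_{m^\dagger})\sqrt{m^\dagger}.$$

If $\rho_{m^\dagger}\le\kappa$, then either $m^\dagger=m_*$ or $\rho_{m^\dagger/2}>\kappa$. In all cases, therefore,
$$\mathcal E(T_{\hat m})^2\le9\kappa^2m_*+18\sum_{m\in\mathcal D,\ m\ge m_*}m\rho_m^2\mathbf 1_{\rho_m>\kappa}.$$
By (6.12) and (6.2), the expectation of the sum is at most $Cm_*\log^2n$. Hence $\|\mathcal E(T_{\hat m})\|\le C\kappa\sqrt{m_*}$.

It remains to check Step 3. Put $\rho=\mathcal E(T_{\hat m})$. By (2.B), $T_{\hat m}(I)\succeq0$ whenever $|I|\ge C\rho^2$. So if $t'$ is the last pooling time not exceeding a given $t\le n$, then $t-t'\le C\rho^2$. It follows that
$$|T_{\hat m}([1,t])-\hat V([1,t])|=|T_{\hat m}((t',t])|\le C\rho^2.$$
Both $T_{\hat m}$ and $\hat V$ are additive over intervals, so $\mathcal E(\hat V)\le C\rho$. This proves Proposition 4.2. ∎

## 7. Some Useful Results

For centered random vectors $\xi,\xi'$, the Cauchy–Schwarz inequality gives
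$$|\operatorname{Var}\xi-\operatorname{Var}\xi'|\le\|\xi-\xi'\|\,(\|\xi\|+\|\xi'\|).\tag{7.1}$$
Let $X_i^{(m)}=E(X_i\mid\epsilon_{i-m+1},\ldots,\epsilon_i)$, with $X^{(0)}=0$ and $X^{(\infty)}=X$. For a sequence $Z$, let $Z^*(I)$ be the largest norm of a sum of the $Z_i$ over an initial segment of $I$.

The first lemma is essentially Lemma A.1 of Liu and Lin (2009, [9]).

**Lemma 7.1.** *For $0\le m<m'\le\infty$,*
$$\|(X^{(m')}-X^{(m)})^*(I)\|_p\le C\sqrt{|I|}\,(m+1)^{-\chi}.$$
*Consequently, for $m\ge1$,*
$$|\Sigma(I)|\le C|I|,\qquad\Big|\operatorname{Var}\Big(\sum_{i\in I}X_i^{(m)}\Big)-\Sigma(I)\Big|\le C|I|m^{-\chi}.\tag{7.2}$$
*If the intervals $I$ and $I'$ differ by $O(m)$ indices, then*
$$|\Sigma(I)-\Sigma(I')|\le C\big(\sqrt{m|I|}+m\big).\tag{7.3}$$

*Proof.* We have
$$X_i^{(j+1)}-X_i^{(j)}=E(X_i-X_{i,(i-j)}\mid\epsilon_{i-j},\ldots,\epsilon_i).$$
For fixed $j$, these are reverse martingale differences in $i$, with $\mathcal L_p$ norms at most $\delta_{j,p}$. The inequalities of Burkholder and Doob bound their maximal partial sum over $I$ by $C\sqrt{|I|}\,\delta_{j,p}$ in $\mathcal L_p$. Sum over $m\le j<m'$ and use (2.1). The other claims follow from (7.1). ∎

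The next lemma is a nonstationary form of the Nagaev-type inequality of Wu and Wu (2016, [17]), with a refinement under (2.A).

**Lemma 7.2.** *Let $\chi>1/2-1/p$. There is a constant $\eta$ such that, for all large $n$, all $m\le\infty$, all $|I|\le N\le n$ and all $x\ge\sqrt N(\log n)^{2/3}$,*
$$\Pr\big((X^{(m)})^*(I)>x\big)\le\eta^pNx^{-p}.$$
*In particular, $\xi=\sum_{i\in I}X_i^{(m)}$ satisfies $E(|\xi|^2\mathbf 1_{|\xi|>x})\le C\eta^pNx^{2-p}$. Under (2.A), any fixed $\eta>0$ may be used for $n\ge n_0(\eta)$.*

*Proof.* We use the Fuk–Nagaev inequality ([11], Corollary 1.8). For independent centered real variables $\xi_l$, it states that
$$\Pr\Big(\Big|\sum\xi_l\Big|>y\Big)\le C_py^{-p}\sum E|\xi_l|^p+2\exp\Big(-c_py^2\Big/\sum E\xi_l^2\Big).$$
By Etemadi's inequality, the same bound holds for maximal partial sums, with other constants. We apply it to each coordinate.

Write $X^{(m)}=\sum_{k\ge0}Z^k$, where $Z^k=X^{(m\wedge(2^{k+1}-1))}-X^{(m\wedge(2^k-1))}$. Cut $I$ into blocks of length $2^{k+1}$, the last possibly shorter. The parts of $Z^k$ in blocks of the same parity are independent. On a block $I'$, Lemma 7.1 gives $\|(Z^k)^*(I')\|_p\le C\sqrt{|I'|}\,2^{-k\chi}$. Use Markov's inequality for the maxima inside the blocks and the Fuk–Nagaev inequality for the block sums. This yields
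$$\Pr\big((Z^k)^*(I)>y\big)\le CN2^{k(p/2-1-p\chi)}y^{-p}+C\exp(-c4^{k\chi}y^2/N).$$

Put $\beta=(\chi-1/2+1/p)/2\in(0,\chi)$ and $y=(1-2^{-\beta})2^{-k\beta}x$. The first term becomes $CNx^{-p}2^{-kp\beta}$. Summing over $k$, we get
$$\Pr\big((X^{(m)})^*(I)>x\big)\le\tfrac12\eta^pNx^{-p}+C'\exp\big(-x^2/(C'N)\big)\tag{7.4}$$
for suitable constants $\eta$ and $C'$. Since $x^2/N\ge(\log n)^{4/3}$, the second term is smaller than the first for large $n$.

Now assume (2.A) and fix $\eta>0$. Choose $k_0$ so that the levels $k>k_0$ contribute at most $\eta^pNx^{-p}/4$ to the polynomial term. For $k\le k_0$, the vector $Z_i^k$ is a difference of two conditional expectations of $X_i$. Split it according to
$$X_i=X_i\mathbf 1_{|X_i|\le t}+X_i\mathbf 1_{|X_i|>t}.$$
Both parts are centered and have the same finite range of dependence as $Z^k$. The first is bounded, so Hoeffding's inequality gives a purely exponential term. The argument above, applied to the second, gives an exponential term plus
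$$C(k_0)\,Nx^{-p}\sup_iE\big(|X_i|^p\mathbf 1_{|X_i|>t}\big).$$
For large $t$, these last terms add up to at most $\eta^pNx^{-p}/4$. Thus (7.4) holds with $C'$ depending on $\eta$ and on the process, and we conclude as before. ∎

Finally, we quote two theorems on independent centered vectors $\xi_1,\ldots,\xi_q$ in $\mathbb R^d$. In both, $\Delta$ is the maximal distance between their partial sums and those of suitably coupled independent normal vectors with the same covariances. We write $\log^*s=\max(1,\log s)$.

**(Z)** (Zaitsev [19], Theorem 3 and Section 3.) Suppose that $|\xi_j|\le z$ with $z\ge1$, and that the eigenvalues of every $\operatorname{Var}\xi_j$ lie in $[c_0,1/c_0]$. Then there is a coupling with $E\exp(c\Delta/z)\le\exp(C\log^*q)$, where $c,C$ depend on $d$ and $c_0$.

**(GZ)** (Götze and Zaitsev [5], in the form quoted in [6].) Let $L_\gamma=\sum_jE|\xi_j|^\gamma<\infty$ with $\gamma\ge2$. Divide the indices into $s$ consecutive groups. Suppose that the eigenvalues of the covariance of each group sum lie in $[C_1w^2,C_2w^2]$, where $w=L_\gamma^{1/\gamma}/\log^*s$. Suppose also that, for some $\varepsilon\in(0,1)$ and every group,
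$$C_3d^{\gamma/2}s^\varepsilon(\log^*s)^{\gamma+3}\sum_{j\in\text{group}}E|\xi_j|^\gamma\le L_\gamma.$$
Then there is a coupling with $\Pr(\Delta\ge x)\le CL_\gamma x^{-\gamma}$ for all $x>0$, where $C$ depends on $d,\gamma,\varepsilon,C_1,C_2,C_3$.

**Lemma 7.3.** *Let the eigenvalues of every $\operatorname{Var}\xi_j$ lie in $[c_0,1/c_0]$, and let $q$ be large.*

*(i) If $|\xi_j|\le z$ with $z\ge1$, there is a coupling with $\|\Delta\|\le Cz\log q$.*

*(ii) Fix $\gamma>2$ and $\beta>0$. If $E|\xi_j|^\gamma\le z^\gamma/q$ for all $j$ and $z\le q^{1/2-\beta}$, there is a coupling with $\|\Delta\|\le Cz$.*

*Proof.* Part (i) follows from (Z).

For (ii), insert after each $\xi_j$ an independent vector $\xi_j'$. Its first coordinate equals $\pm u$ with probability $z^\gamma/(2qu^\gamma)$ each, and the vector is zero otherwise. Then $E|\xi_j'|^\gamma=z^\gamma/q$. For large $u$ we also have $\sum_jE|\xi_j'|^2\le1$. The enlarged sequence satisfies $z^\gamma\le L_\gamma\le2z^\gamma$.

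The lower bound on the covariances forces $z\ge cq^{1/\gamma}$. Put $\ell=\lfloor z^2/\log^2q\rfloor$, and form $s=\lfloor q/\ell\rfloor$ groups, each with between $\ell$ and $2\ell$ pairs $(\xi_j,\xi_j')$. Since $s\ge q^{2\beta}$, we have $\log^*s\asymp\log q$ and $w^2\asymp\ell$. So the covariance condition of (GZ) holds.

The $\gamma$th moments in a group add up to at most $4\ell z^\gamma/q\le4L_\gamma/s$. Thus the second condition holds for large $q$, with $\varepsilon=1/2$ and any fixed $C_3$. Now (GZ) gives $\|\Delta\|\le Cz$ for the enlarged sequence. By Doob's inequality, removing the $\xi_j'$ and their normal counterparts changes $\|\Delta\|$ by at most $4$. ∎
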